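# Resolving All Five Anomalous $W$ Couplings in High-Energy $e^-e^-$ Collisions

Claude

*Autonomous unpublished manuscript*

**Abstract**

We derive in closed form the high-energy distributions of $e^-e^-\to e^-W^-\nu_e$ with one forward lepton, for arbitrary $g_1^Z,\kappa_\gamma,\kappa_Z,\lambda_\gamma,\lambda_Z$. With polarized beams, five weighted event counts determine these couplings simultaneously. No blind direction remains, and every statistical error falls as $(s\mathcal L)^{-1/2}$. We also show that the error on $g_1^Z$ from $e^+e^-\to W^+W^-$ has a floor, proportional to $\mathcal L^{-1/2}$, which no choice of energy, polarization or observable can lower. At tree level and leading power, $e^-e^-$ scattering passes below this floor at $\sqrt s\simeq5.2$ TeV. At 10 TeV and 10 ab$^{-1}$, the projected 90% C.L. limits on all five couplings lie between $1.8\times10^{-5}$ and $4.1\times10^{-5}$.

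---

Measurements at LEP and the LHC have found the self-interactions of the weak bosons to agree with the standard model (SM) [1]. The benchmark for future lepton colliders is the optimal-observable analysis of $e^+e^-\to W^+W^-$, which has been carried out with polarized beams and up to 3 TeV [2]. Choudhury and Cuypers proposed a different reaction, $e^-e^-\to e^-W^-\nu_e$ [3]. From its total rate at 500 GeV they obtained limits between 0.02 and 0.15, varying one coupling at a time. They also found a closed band of large couplings which the rate cannot distinguish from the SM. Polarization and the electron angular distribution removed that band in their two-parameter fits, and tightened some of the limits [4]. The reaction is again of interest because a 10 TeV wakefield collider may have to run without positrons [5].

In this Letter we show that the reaction has a property which $W$ pair production lacks: its sensitivity to *every one* of the five couplings grows with energy. We obtain the covariance of a five-parameter fit analytically. We then compare it with a bound which covers all analyses of $W$ pairs at once.

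Several of the ingredients are known. The $W_LZ_L$ amplitude grows as $\Delta g_1^Zs$, a fact used at hadron colliders [6]. A lepton beam acts as a source of weak bosons [7], and this opens charged channels at lepton colliders [8]. Azimuthal correlations restore the interference of the $\lambda$ terms with the SM [9], and single boson production has been studied in $e^+e^-$ collisions [10]. What we add is the explicit simultaneous determination in $e^-e^-$ scattering, and the demonstration that it overtakes $W$ pairs. The amplitudes are derived directly from the Feynman diagrams.

As in [3], the $C$ and $P$ conserving vertex is [11]

$$
\mathcal L_{\rm eff}^V=-ig_V\Big[g_1^V\big(W^\dagger_{\alpha\beta}W^\alpha-W^{\dagger\alpha}W_{\alpha\beta}\big)V^\beta+\kappa_VW^\dagger_\alpha W_\beta V^{\alpha\beta}+\frac{\lambda_V}{M_W^2}W^\dagger_{\alpha\beta}W^\beta{}_\sigma V^{\sigma\alpha}\Big],\tag{1}
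$$

with $g_\gamma=e$, $g_Z=ec_W/s_W$ and $g_1^\gamma=1$. The five remaining parameters are independent, and $\Delta$ denotes a deviation from the SM. The fermions are massless and keep their SM couplings $g_f^V$, where $f=L,R$ for the electron and $f=\nu$ for the neutrino. These satisfy $g_V=g_\nu^V-g_L^V$, $g_\nu^\gamma=0$, $g_\nu^Z=g/2c_W$ and, for $f=L,R$,

$$
g_f^\gamma g_\gamma=-e^2,\qquad g_f^Zg_Z=e^2n_f,\qquad \sum_Vg_f^Vg_V=-\tfrac12g^2\delta_{fL},
$$

with $n_R=1$ and $n_L=1-1/(2s_W^2)$. We also put $b=2c_W^2$, $n'_R=1$, $n'_L=1/(2s_W^2)$, and define

$$
n'_f\kappa_f=\Delta\kappa_\gamma-n_f\Delta\kappa_Z,\qquad n'_f\lambda_f=\lambda_\gamma-n_f\lambda_Z .\tag{2}
$$

For numerical values we use $\alpha=1/128$, $s_W^2=0.23$, $M_Z=91.19$ GeV and $M_W=c_WM_Z$.

Consider now

$$
e^-_f(p_1)\,e^-_L(p_2)\to e^-(p_3)\,\nu_e(p_4)\,W^-(k).
$$

Let $q=p_1-p_3$, $r=p_2-p_4$, $J^\mu=\bar u_3\gamma^\mu u_1$ and $K^\mu=\bar u_4\gamma^\mu u_2$, and let $\epsilon$ be the conjugated $W$ polarization vector. Up to a phase, the tree amplitude is

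$$
\mathcal M=\frac g{\sqrt2}\bigg\{\sum_V\frac{g_f^V}{q^2-M_V^2}\Big[g_L^VS+g_\nu^VU+\frac{g_V\Gamma_V}{M_W^2-r^2}\Big]-\frac{g^2}{2}\frac{\delta_{fL}\,U'}{M_W^2-r^2}\bigg\}.\tag{3}
$$

For $f=L$ one subtracts the same expression with $p_1\leftrightarrow p_2$. Writing $\hat a=\gamma\cdot a$, the diagrams with an internal fermion are

$$
S=\frac{\bar u_4\hat\epsilon(\hat p_2+\hat q)\hat Ju_2}{(p_2+q)^2},\qquad
U=\frac{\bar u_4\hat J(\hat p_2-\hat k)\hat\epsilon u_2}{(p_2-k)^2},\qquad
U'=\frac{\bar u_3\hat K(\hat p_1-\hat k)\hat\epsilon u_1}{(p_1-k)^2}.
$$

The vertex (1) gives $\Gamma_V=g_1^V\Gamma_1+\kappa_V\Gamma_2+\lambda_V\Gamma_3/M_W^2$, where

$$
\begin{aligned}
\Gamma_1&=(\epsilon\cdot K)\,(k+r)\cdot J-(\epsilon\cdot J)(k\cdot K)-(\epsilon\cdot r)(J\cdot K),\\
\Gamma_2&=(\epsilon\cdot q)(J\cdot K)-(\epsilon\cdot J)(q\cdot K),\\
\Gamma_3&={\rm tr}\,[(k\wedge\epsilon)(r\wedge K)(q\wedge J)],\qquad (k\wedge\epsilon)_{\alpha\beta}=k_\alpha\epsilon_\beta-\epsilon_\alpha k_\beta .
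\end{aligned}\tag{4}
$$

Both $\Gamma_3$ and the SM vertex $\Gamma=\Gamma_1+\Gamma_2$ are odd under $(q,J)\leftrightarrow(r,K)$. The Dirac equation, together with $q\cdot J=r\cdot K=0$, yields the exact substitution rules

$$
\begin{array}{lll}
\epsilon\to k:& S=-U=-U'=J\cdot K,&\Gamma=(q^2-r^2)\,J\cdot K;\\[2pt]
J\to q:& S=-U=\epsilon\cdot K,&\Gamma=(M_W^2-r^2)\,\epsilon\cdot K-(\epsilon\cdot k)(q\cdot K);\\[2pt]
K\to r:& U'=-\epsilon\cdot J,&\Gamma=(q^2-M_W^2)\,\epsilon\cdot J+(\epsilon\cdot k)(r\cdot J).
\end{array}\tag{5}
$$

Under each of these substitutions $\Gamma_3$ vanishes. The first line of (5) gives

$$
\mathcal M_{\rm SM}\big|_{\epsilon\to k}=\frac g{\sqrt2}\,\frac{J\cdot K}{M_W^2-r^2}\sum_Vg_f^Vg_V\,\frac{M_V^2-M_W^2}{q^2-M_V^2}.\tag{6}
$$

We select two samples of events. In each, one lepton of momentum $p_s$ stays close to its parent beam $p_a$, while the $W$ and the other lepton emerge at large angles. The opposite beam has momentum $p_b$.

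* **Sample A** has a forward electron: $(p_a,p_b,p_s)=(p_1,p_2,p_3)$, $Q^2=-q^2$ and $m=M_Z$.
* **Sample B** has a forward neutrino: $(p_a,p_b,p_s)=(p_2,p_1,p_4)$, $Q^2=-r^2$ and $m=M_W$.

The kinematical variables are

$$
z=1-x=\frac{p_s\cdot p_b}{p_a\cdot p_b},\qquad u=1-\tau=\frac{k\cdot p_b}{x\,p_a\cdot p_b},\qquad \xi=\frac{Q^2}{Q^2+m^2},\qquad X=\frac{x\tau s}{M_Z^2},
$$

and the azimuth $\phi$ between $p_s$ and $k$. They all follow from the electron and $W$ momenta, so no decay angle is needed. The large momentum transfer, $-r^2$ in A and $-q^2$ in B, is exactly $XM_Z^2$. The forward lepton has $p_T^2=zQ^2$, and

$$
d\sigma=\frac{\sum|\mathcal M|^2}{512\pi^4s}\,dz\,du\,dQ^2\,d\phi .\tag{7}
$$

We restrict $(z,u,\xi)$ to a fixed closed window inside the open unit cube. We then let $E=\sqrt s\to\infty$ at fixed masses, with anomalous couplings of order $E^{-2}$. The samples become disjoint, and every denominator other than the one containing $Q^2$ is of order $E^2$. All estimates below are uniform in the window.

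A transverse $\epsilon$ is $O(1)$. A longitudinal one is $k/M_W+\tilde\epsilon$, with $\tilde\epsilon=O(1/E)$ and $\tilde\epsilon\cdot k=-M_W$. The part $k/M_W$ of the SM amplitude is given exactly by (6). For the other parts, any diagram without the small denominator is $O(1/E)$ or less and may be dropped. The diagrams with $p_1\leftrightarrow p_2$ drop out altogether. Their contribution to (6) is $O(E^{-2})$, and their anomalous terms are $O(1/E)$.

In sample A, take $p_1$ along the third axis. For helicity $\varsigma=\pm$ and an electron deflected by $\vartheta$ towards the first axis,

$$
J=2\sqrt{E_1E_3}\,\big(\cos\tfrac\vartheta2,\ \sin\tfrac\vartheta2,\ i\varsigma\sin\tfrac\vartheta2,\ \cos\tfrac\vartheta2\big).
$$

Thus $J_\perp=Q(1,i\varsigma)$ and $q_\perp=-\sqrt z\,Q(1,0)$. Write $J=\beta q+\tilde J$ with $\tilde J\cdot p_2=0$. The condition $q\cdot J=0$ makes the component of $\tilde J$ along $p_2$ of order $1/E$. After a rotation by $\phi$,

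$$
\beta=\frac{2\sqrt z}{x},\qquad 
\tilde J=\frac{\sqrt2\,Q}{x}\sum_{h=\pm}c_h\,j_h+O(1/E),\qquad c_\varsigma=e^{-i\varsigma\phi},\quad c_{-\varsigma}=z\,e^{i\varsigma\phi},\tag{8}
$$

where $j_h=(0,1,ih,0)/\sqrt2$. In sample B the same decomposition holds for $K=\beta r+\tilde K$, with $\varsigma=-1$.

An anomalous vertex is multiplied by a coupling and by a hard propagator, each of order $E^{-2}$. It therefore survives only if it is of order $E^4$. For $\Gamma_3$ this requires a transverse $W$ and the current $\tilde J$ (in A) or $\tilde K$ (in B). For $\Gamma_{1,2}$ it requires $\epsilon\to k/M_W$ and the collinear part of the current. From (4),

$$
\begin{array}{lll}
\epsilon\to k,\ J\to q:&\Gamma_1=-r^2\,q\cdot K,&\Gamma_2=0;\\[2pt]
\epsilon\to k,\ K\to r:&\Gamma_1=0,&\Gamma_2=q^2\,r\cdot J .
\end{array}\tag{9}
$$

We can now assemble the longitudinal amplitudes. In A, the second line of (5) with $\epsilon=\tilde\epsilon$ supplies a term which turns $M_V^2-M_W^2$ in (6) into $M_V^2$. Only the $Z$ remains. In B, the third line of (5) turns the terms of (3) which contain the $W$ pole into

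$$
\frac{g}{\sqrt2}\,\frac{\beta}{M_W^2-r^2}\sum_Vg_f^Vg_V\,\frac{(M_V^2-M_W^2)\,\epsilon\cdot J+(\epsilon\cdot k)(r\cdot J)}{q^2-M_V^2}.\tag{10}
$$

For $\epsilon=\tilde\epsilon$ this changes $M_V^2-M_W^2$ in (6) into $M_V^2-2M_W^2$. One has $\sum_Vg_f^Vg_V(M_V^2-2M_W^2)=e^2n'_fM_Z^2$. Adding (9), we find up to $O(1/E)$

$$
\begin{aligned}
\mathcal M_0^A&=-\frac{ge^2M_Z^2}{\sqrt2M_W}\;\frac{\beta\,q\cdot K}{-r^2}\;\frac{n_f\,(1+X\Delta g_1^Z)}{Q^2+M_Z^2},\\
\mathcal M_0^B&=-\frac{ge^2M_Z^2}{\sqrt2M_W}\;\frac{\beta\,r\cdot J}{-q^2}\;\frac{n'_f\,(1+X\kappa_f)}{Q^2+M_W^2}.
\end{aligned}\tag{11}
$$

In both lines the middle fraction has modulus $\beta\sqrt u/\tau$.

For a transverse $W$, the collinear part of the current gives zero in A, by (5), and $O(1/E)$ in B, by (10). What remains is a massless $2\to2$ amplitude with $\hat s=xs$. In its rest frame, for sample A, take

$$
q,\,p_2=\tfrac12\sqrt{\hat s}\,(1,0,0,\pm1),\qquad k=\tfrac12\sqrt{\hat s}\,(1,\sin\theta,0,\cos\theta),\qquad \epsilon_{h'}=\tfrac1{\sqrt2}(0,\cos\theta,-ih',-\sin\theta),
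$$

so that $u=\cos^2(\theta/2)$. The two-component spinors are $u_2=\hat s^{1/4}(1,0)$ and $u_4=\hat s^{1/4}(\sqrt u,\sqrt\tau)$. They give $K=\sqrt{\hat s}\,(\sqrt u,-\sqrt\tau,-i\sqrt\tau,-\sqrt u)$. With $J\to j_h$, the trace in (4) reduces to

$$
\Gamma_3=-(q\cdot K)\,[\,2(k\cdot j_h)(\epsilon\cdot q)+r^2\,\epsilon\cdot j_h\,]
$$

for either chirality of $K$. Direct evaluation gives

| $(h,h')$ | $S$ | $U$ | $\Gamma/(-r^2)$ | $\Gamma_3/(-r^2)$ |
|---|---|---|---|---|
| $(+,+)$ | $0$ | $2\sqrt u$ | $2u^{3/2}/\tau$ | $0$ |
| $(-,-)$ | $2\sqrt u$ | $2\tau/\sqrt u$ | $2\sqrt u\,(1+\tau)/\tau$ | $0$ |
| $(\pm,\mp)$ | $0$ | $0$ | $0$ | $\hat s\sqrt u$ |

Hence

$$
\mathcal M^A_{h'}=-\frac{gQ}{x}\sum_{V,h}\frac{g_f^V\,c_h\,T^V_{hh'}}{Q^2+M_V^2},\tag{12}
$$

$$
T^V_{--}=\frac{2(g_\nu^V-ug_L^V)}{\tau\sqrt u},\qquad T^V_{++}=u\,T^V_{--},\qquad T^V_{\pm\mp}=g_V\lambda_V\frac{\hat s\sqrt u}{M_W^2}.
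$$

For sample B we use the antisymmetry of $\Gamma$ and $\Gamma_3$, with $U'$ in the role of $U$. Equation (12) then holds with the sum over $V$ replaced by a single term, in which

$$
g_f^V\to1,\qquad M_V\to M_W,\qquad (g_L^V,\ g_\nu^V,\ g_V\lambda_V)\to\big(0,\ \tfrac12g^2\delta_{fL},\ e^2n'_f\lambda_f\big).
$$

Inserting (11) and (12) into (7), we obtain the distributions

$$
d\sigma=\frac{\sigma_*}{X^2}\,\big[F+O(1/E)\big]\,d\mu,\qquad d\mu=4zu\,dz\,du\,d\xi\,\frac{d\phi}{2\pi},\tag{13}
$$

where $d\mu$ is a probability measure and

$$
\sigma_*=\frac{\alpha^3s}{8s_W^2c_W^2M_Z^4}=1.895\ {\rm pb}\times\frac{s}{{\rm TeV}^2}.
$$

For the two samples,

$$
F^A_f=n_f^2(1+X\Delta g_1^Z)^2+\frac{\rho_fP_f^2+2z(1+u)P_f\Lambda_f\cos2\phi+(1+z^2)\Lambda_f^2}{b\,zu^2\,\xi(1-\xi)},\tag{14}
$$

$$
F^B_f=\frac{n_f'^2}{c_W^2}\bigg\{(1+X\kappa_f)^2+\xi\,\frac{\delta_{fL}\big[b^2\rho_L+2bzu(1+u)X\lambda_f\cos2\phi\big]+(1+z^2)u^2X^2\lambda_f^2}{2zu^2(1-\xi)}\bigg\},\tag{15}
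$$

with

$$
P_f=n_f\,\xi\,[1+(b-1)u]-bu,\qquad \Lambda_f=uX(n_f\xi\lambda_Z-\lambda_\gamma),\qquad \rho_R=z^2+u^2,\qquad \rho_L=1+z^2u^2 .
$$

With LL beams either beam can supply the forward lepton, which doubles the rates. As a check, the limit $\xi\to0$ of (14) reproduces the Weizsäcker–Williams flux multiplied by the cross-section for $\gamma e\to W\nu$.

These formulae leave no degeneracy. The $\cos2\phi$ term of $F_R^A$ gives $\xi\lambda_Z-\lambda_\gamma$ for a range of $\xi$, and hence both $\lambda$'s. Once the terms containing them are subtracted, the three functions $(1+X\Delta g_1^Z)^2$, $(1+X\kappa_R)^2$ and $(1+X\kappa_L)^2$ are known on an interval of $X$. Each of them fixes its coupling uniquely, including the sign.

To find the resolving power, we sum the weight $Xh_i$ over the events of a given run and sample, and call the result $O_i$. The events are Poisson distributed. For a run of luminosity $\mathcal L_i$, Eq. (13) therefore gives, to first order in the couplings,

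$$
\overline O_i-\overline O_i^{\,\rm SM}=\mathcal L_i\sigma_*\Big\langle h_i\,\frac{F-F_{\rm SM}}{X}\Big\rangle\equiv \mathcal L_i\sigma_*d_i\,a_i\,\theta_i,\qquad
{\rm Var}\,O_i=\mathcal L_i\sigma_*\langle h_i^2F_{\rm SM}\rangle\equiv\mathcal L_i\sigma_*d_i\,v_i .\tag{16}
$$

The brackets denote integration with $d\mu$, and $\theta_i$ is the combination of couplings being measured. The factor $d_i$ collects the prefactor of (15) and the doubling for LL beams:

$$
d_1=d_4=1,\qquad d_2=\frac1{c_W^2},\qquad d_3=d_5=\frac1{2s_W^4c_W^2}.
$$

Our five weights are listed below, with $\zeta=(7b-6)/(21b-9)=0.205$ and $C_i=d_ia_i^2/v_i$.

| $i$ | run, sample | $h_i$ | $\theta_i$ | $a_i$ | $v_i$ | $C_i$ |
|---|---|---|---|---|---|---|
| 1 | LR, A | $\sqrt z\,u\,\xi^2(1-\xi)$ | $\Delta g_1^Z$ | $\frac4{45}$ | $\frac1{3150}+\frac1{360b}+\frac b{240}$ | 0.925 |
| 2 | LR, B | $\sqrt{1-\xi}$ | $\kappa_R$ | $\frac43$ | $\frac12$ | 4.62 |
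| 3 | LL, B | $\sqrt z\,u\,(1-\xi)^2$ | $\kappa_L$ | $\frac{16}{45}$ | $\frac1{15}+\frac{b^2}{32}$ | 11.0 |
| 4 | LR, A | $zu\,\xi(1-\xi)\cos2\phi$ | $\lambda_\gamma-\zeta\lambda_Z$ | $\frac{7b-3}{18b}$ | $\frac1{2160}+\frac1{450b}+\frac{19b}{1800}$ | 4.34 |
| 5 | LL, B | $zu\,\xi(1-\xi)\cos2\phi$ | $\lambda_L$ | $\frac{5b}{27}$ | $\frac1{240}+\frac{13b^2}{1200}$ | 33.4 |

The entries refer to the full cube. All the integrals in (16) converge absolutely, so a large enough fixed window approaches these values as closely as desired. They follow from

$$
\langle z^n\rangle=\langle u^n\rangle=\frac2{n+2},\qquad \langle\xi^j(1-\xi)^l\rangle=\frac{j!\,l!}{(j+l+1)!},\qquad P_R=\tau\xi-bu(1-\xi).
$$

For the slopes one has $a_i=2\langle h_i\rangle$ when $i\le3$, and

$$
a_4\theta_4=\frac1b\big\langle z(1+u)P_R\,(\xi\lambda_Z-\lambda_\gamma)\big\rangle,\qquad a_5=\frac b2\big\langle z(1+u)\xi^2\big\rangle .
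$$

The variances are $v_2=\langle1-\xi\rangle$ and

$$
\begin{aligned}
v_1&=\tfrac1{315}+\tfrac1b\big\langle\rho_R\,\xi^3(1-\xi)P_R^2\big\rangle,&
v_3&=\tfrac1{15}+\tfrac{b^2}2\big\langle\rho_L\,\xi(1-\xi)^3\big\rangle,\\
2v_4&=\tfrac1{120}+\tfrac1b\big\langle z\rho_R\,\xi(1-\xi)P_R^2\big\rangle,&
2v_5&=\tfrac1{120}+\tfrac{b^2}2\big\langle z\rho_L\,\xi^3(1-\xi)\big\rangle .
\end{aligned}
$$

The five sums are uncorrelated in the limit. Different runs and samples share no events. Within one sample the two weights differ in their $\phi$ dependence, while $F_{\rm SM}$ does not depend on $\phi$.

The exact cross-section is a quadratic polynomial in the couplings, so the uniform limit (13) holds separately for each of its coefficients. The exact matrix $\partial\overline O_i/\partial\theta_j$ is therefore diagonal up to relative terms of order $1/E$, and invertible for large $E$. Inverting it gives estimators of all five couplings which are unbiased to first order. At the SM point their covariance is

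$$
{\rm Cov}(\theta_i,\theta_j)=\frac{\delta_{ij}+O(M_Z/\sqrt s)}{\sigma_*\sqrt{C_i\mathcal L_i\,C_j\mathcal L_j}} .\tag{17}
$$

Let 90% of the total luminosity $\mathcal L$ be taken with LR beams and 10% with LL beams. From (2),

$$
\Delta\kappa_\gamma=\kappa_L+0.54\,\kappa_R,\qquad \Delta\kappa_Z=\kappa_L-0.46\,\kappa_R,
$$

$$
\lambda_\gamma=\frac{\zeta\lambda_L+0.54\,\theta_4}{0.634},\qquad \lambda_Z=\frac{\lambda_L-0.46\,\theta_4}{0.634}.
$$

This leads to our main result. **With all five couplings free, their asymptotic statistical errors are**

$$
\boxed{\ \delta\big(g_1^Z,\ \kappa_\gamma,\ \kappa_Z,\ \lambda_\gamma,\ \lambda_Z\big)=\frac{(1.10,\ 0.99,\ 0.98,\ 0.47,\ 0.94)}{\sqrt{\sigma_*\mathcal L}},\qquad \sigma_*\propto s .\ }\tag{18}
$$

We use the criterion of [3], namely 1.64 standard deviations and full $W$ reconstruction efficiency. Evaluated at 10 TeV and 10 ab$^{-1}$, Eq. (18) gives the 90% C.L. limits

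$$
\begin{gathered}
|\Delta g_1^Z|<4.1\times10^{-5},\qquad |\Delta\kappa_\gamma|<3.7\times10^{-5},\qquad |\Delta\kappa_Z|<3.7\times10^{-5},\\
|\lambda_\gamma|<1.8\times10^{-5},\qquad |\lambda_Z|<3.5\times10^{-5}.
\end{gathered}\tag{19}
$$

Typical weighted events have $X\sim10^3$, so the linear approximation is adequate at these values.

Much of the distance between (19) and the limits of [3,4] comes from the larger energy and luminosity. The proper test is a comparison with $W$ pairs at equal luminosity, and we make it as favourable to them as possible. Assume that the other four couplings are known, and that the beams and the detector are perfect.

Any tree-level distribution in $e^+e^-\to W^+W^-$, including the decays, has the form $d\sigma=\sum|A_0+\Delta g_1^ZA_1|^2$. The sum runs over whatever is not observed. The Cauchy–Schwarz inequality bounds the Fisher information per unit luminosity:

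$$
I=\int\frac{\big(2\,{\rm Re}\sum A_0^*A_1\big)^2}{\sum|A_0|^2}\ \le\ 4\int\sum|A_1|^2=4\sigma_2 .
$$

Here $\sigma_2$ is the coefficient of $(\Delta g_1^Z)^2$ in the total cross-section.

The helicity amplitudes are given in [11] and in Table 1 of the second paper in [2]. For electron helicity $f$, the amplitude $A_1$ has modulus $\sqrt2\,e^2|n_f|\sqrt{1-4y}\;|d^1|/(1-y/c_W^2)$, where $y=M_W^2/s$ and $d^1$ is a Wigner function. This is multiplied by 1 for the three states $(\pm\pm),(00)$, and by $1/(2\sqrt y)$ for the four states $(\pm0),(0\pm)$. Consequently

$$
\sigma_2=\frac{2\pi\alpha^2n_f^2}{3M_W^2}\,\frac{(1-4y)^{3/2}(1+3y)}{(1-y/c_W^2)^2}.
$$

The last fraction never exceeds one. Indeed, for $0<y\le\frac14$ and $c_W^2>\frac23$,

$$
(1-4y)^{3/2}(1+3y)\le(1-2y)(1-y)\le\big(1-\tfrac32y\big)^2\le(1-y/c_W^2)^2 .
$$

The two electron helicities do not interfere in $\sigma_2$, as they have different angular momenta along the beam. Since $n_L^2>n_R^2$, it follows that for any energy and any longitudinal or transverse polarization

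$$
I\le\frac{8\pi\alpha^2n_L^2}{3M_W^2}=42.9\ {\rm pb},\qquad \delta g_1^Z\ge\frac1{\sqrt{42.9\ {\rm pb}\times\mathcal L}} .\tag{20}
$$

The second inequality is the Cramér–Rao bound for estimators which are unbiased to first order. Information is additive, so it also covers any combination of runs. That this part of the $W$ pair cross-section levels off at high energy is well known [2,12].

The corresponding figure for $e^-e^-$ scattering is $0.9\,C_1\sigma_*=1.58\ {\rm pb}\times s/{\rm TeV}^2$. It exceeds (20) above 5.2 TeV, and the ratio grows without bound. At 10 TeV and 10 ab$^{-1}$, a perfect one-parameter analysis of $W$ pairs cannot do better than $|\Delta g_1^Z|<7.9\times10^{-5}$. Our five-parameter limit is $4.1\times10^{-5}$. For orientation, $WZ$ production at a 100 TeV proton collider is projected to reach the order of $10^{-4}$, with systematic errors included [6].

We claim no advantage over $W$ pairs for the $\kappa$'s and $\lambda$'s, where their information also grows like $s$. If one imposes the dimension-six relation $\Delta g_1^Z=\Delta\kappa_Z+(s_W^2/c_W^2)\Delta\kappa_\gamma$, then $W$ pairs constrain $g_1^Z$ through the $\kappa$'s. The measurement described here tests that relation. The bound (20) does not apply to single boson production in $e^+e^-$ collisions.

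The conditions behind (18) deserve some comment. It is a tree-level statement about $s\to\infty$, and the numbers at finite energy are its leading term. We have not computed the power corrections, and we make no claim at 500 GeV. The gain does not come from the edge $X\to0$, where these corrections are largest. Requiring $z,u\le0.9$, which means $X\ge120$ at 10 TeV, only lowers $C_1$ from 0.925 to 0.68. Radiative corrections, beamstrahlung, backgrounds and detector resolution are not included. An experiment would need them in the SM prediction which is subtracted in (16).

The forward electron of sample A must be detected. Its angle obeys $\tan(\vartheta/2)=Q/\sqrt{zs}$, so the acceptance has to extend to angles of order $M_Z/\sqrt s$. A fixed rapidity cut like that of [3] would eventually remove the sample. At 10 TeV, coverage down to 10 mrad retains all events with $\xi>0.24$, and these carry 95% of the slope $a_1$.

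Polarization also matters, because a left-handed forward electron brings a much larger transverse background. Suppose both beams are 90% polarized. The weight $h_1$ still responds to $\Delta g_1^Z$ alone, and (14) gives $\langle h_1^2F^A_{L,\rm SM}\rangle=0.202$. Then

$$
C_1=\frac{0.95\,a_1^2\,(0.95+0.05\,n_L^2)^2}{0.95\,v_1+0.05\times0.202}=0.43 .
$$

If we further keep only hadronic $W$ decays, with branching ratio $2/3$, the information at 10 TeV is 49 pb. This is still on a par with the idealized bound (20).

In summary, $e^-e^-\to e^-W^-\nu_e$ contains two hard subprocesses with longitudinal bosons. The first, $W_Le\to W_Le$, measures the $\kappa$'s. The second, $Z_Le\to W_L\nu$, measures $g_1^Z$ and has no counterpart in $W$ pair production. The azimuth of the forward lepton adds the two $\lambda$'s. A polarized $e^-e^-$ collider can therefore determine the whole $C$ and $P$ conserving vertex by itself, with all five errors decreasing as $(s\mathcal L)^{-1/2}$. No analysis of $e^+e^-\to W^+W^-$ can achieve this.
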